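# Milnor invariants of 3-manifolds of every length below ω²

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cha and Orr defined Milnor invariants $\bar\mu_\kappa$ of closed oriented 3-manifolds for all ordinals $\kappa$. They proved nontriviality at one infinite length, $\kappa=\omega$. We prove nontriviality at every infinite length $\kappa<\omega^2$, with arbitrarily many distinct values. We also show that the invariants are trivial from the Church–Kleene ordinal on, which answers two questions of Cha and Orr.

## 1. Introduction

Manifolds are compact, connected and oriented. The lower central series of a group $G$ is given by $\gamma_1G=G$ and $\gamma_{\kappa+1}G=[\gamma_\kappa G,G]$, with intersections at limit ordinals. Let $\widehat G$ be the Vogel–Levine homology localization used in [CO24]. Put
$$Q_\kappa(G)=\widehat G/\gamma_\kappa\widehat G,\qquad Q_\kappa(M)=Q_\kappa(\pi_1M).$$

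Fix a closed 3-manifold $Y$ with group $\Gamma$. For a closed 3-manifold $M$ and an isomorphism $f\colon Q_\kappa(M)\to Q_\kappa(Y)$, let $\theta_\kappa(M,f)\in H_3(Q_\kappa(Y))$ be the image of the fundamental class. These classes form a set $\mathcal R_\kappa(\Gamma)$. Cha and Orr define equivalence relations $\sim$ and $\approx$ on this set. The *Milnor invariant* $\bar\mu_\kappa(M)$ is the $\approx$-class of $\theta_\kappa(M,f)$. It is a homology cobordism invariant, and it is said to *vanish* if it equals $\bar\mu_\kappa(Y)$. We use the following characterizations [CO24, Corollary D and Theorem E].

* $\theta_\kappa(M,f)\sim\theta_\kappa(M',f')$ if and only if $(f')^{-1}f$ lifts to an isomorphism $Q_{\kappa+1}(M)\to Q_{\kappa+1}(M')$.
* $\bar\mu_\kappa(M)=\bar\mu_\kappa(M')$ if and only if $Q_{\kappa+1}(M)\cong Q_{\kappa+1}(M')$.

### Previous results

Nontriviality at finite lengths goes back to Milnor and Orr; see [CO24, §§9, 14]. Cha and Orr showed that $\mathcal R_\omega(\Gamma)/{\sim}$ and $\mathcal R_\omega(\Gamma)/{\approx}$ are infinite for suitable torus bundles [CO24, Theorems I and L]. The localizations in these examples satisfy $\gamma_{\omega+1}=1$. Ivanov and Mikhailov [IM] distinguished some of the same torus bundles by a different transfinite invariant.

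Longer lower central series are known for *unlocalized* groups: length at least $\omega\cdot2$ for 3-manifold groups [CoO], and length $\omega^2$ for a one-relator group [Mi]. However, the unlocalized length is not a homology cobordism invariant [CO13]. To my knowledge, no nontrivial Cha–Orr invariant of length greater than $\omega$ was known.

In [CO24, §14], Question (5) asks whether, for every countable $\kappa$, there is a $\Gamma$ for which $\mathcal R_\kappa(\Gamma)/{\sim}$ and $\mathcal R_\kappa(\Gamma)/{\approx}$ have more than one element. Question (6) asks for a countable ordinal $\varpi$, independent of the manifolds, such that vanishing of $\bar\mu_\varpi$ forces all longer invariants to be defined and to vanish.

### New results

**Theorem A.** *Let $\omega\le\kappa<\omega^2$ and $n\ge1$. There are closed 3-manifolds $M_0,\dots,M_n$ such that the groups $Q_\kappa(M_j)$ are all isomorphic, while the groups $Q_{\kappa+1}(M_j)$ are pairwise non-isomorphic.*

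*Thus, relative to $Y=M_0$, all Milnor invariants of the $M_j$ of length less than $\kappa$ vanish, and the $n+1$ values $\bar\mu_\kappa(M_j)$ are distinct.*

The $M_j$ can be taken hyperbolic, since every closed 3-manifold is homology cobordant to a hyperbolic one [My].

**Theorem B.** *For every successor ordinal $\kappa$ with $\omega<\kappa<\omega^2$, there is a closed 3-manifold group $\Gamma$ such that $\mathcal R_\kappa(\Gamma)/{\sim}$ is infinite.*

Let $\omega_1^{CK}$ be the least non-recursive ordinal. It is countable.

**Theorem C.** *For every finitely presented group $G$ and every $\kappa\ge\omega_1^{CK}$, we have $Q_\kappa(G)=Q_{\omega_1^{CK}}(G)$. Hence, for these $\kappa$ and every closed 3-manifold group $\Gamma$, both $\mathcal R_\kappa(\Gamma)/{\sim}$ and $\mathcal R_\kappa(\Gamma)/{\approx}$ are singletons.*

So Question (5) has a positive answer for all infinite $\kappa<\omega^2$ and a negative answer in general. Question (6) has a positive answer, with $\varpi=\omega_1^{CK}$.

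The range $\omega^2\le\kappa<\omega_1^{CK}$ remains open. In Theorem A the base manifold depends on $n$, and for $\kappa>\omega$ I do not claim infinitely many values of $\bar\mu_\kappa$ over a fixed base. Nothing is claimed about links in $S^3$.

### Method

We do not compute any localization. Section 3 shows that a commutator of elements attached to $m+1$ different primes lies in $\gamma_{\omega m}$. Section 4 constructs solvable local groups that detect such commutators at exactly the expected depth. Section 5 realizes the commutators by boundary curves of 3-manifolds. In Section 6 we reverse a deep longitude in a torus gluing. This preserves $Q_\kappa$, and a positivity argument shows that it changes $Q_{\kappa+1}$.

We write $[g,h]=ghg^{-1}h^{-1}$. Longer brackets, of elements or of subgroups, are left-normed.

## 2. Preliminaries

A finite system of equations $y_i=w_i(y_1,\dots,y_d)$, $1\le i\le d$, with coefficients in a group is *acyclic* if every $w_i$ has exponent sum zero in every unknown. We use these facts from [CO24, §3], which builds on work of Vogel, Levine and Cha.

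* A group is *local* if and only if every acyclic system over it has a unique solution in it. Nilpotent groups are local.
* The map $G\to\widehat G$ is initial among homomorphisms from $G$ to local groups.
* If $G$ is finitely presented, then $H_2(G)\to H_2(\widehat G)$ is onto.
* Each $Q_\kappa(G)$ is local.

It follows that
$$G\to Q_\kappa(G)\text{ is initial among homomorphisms to local groups }L\text{ with }\gamma_\kappa L=1.\tag{2.1}$$
In particular, killing elements of $\gamma_\kappa G$ does not change $Q_\kappa(G)$.

The next lemma is known [CO13, Appendix]. We include the short proof.

**Lemma 2.1.** *Let $V$ be an abelian normal subgroup of $L$, with $L/V$ local. Suppose that, for all $d$, every $d\times d$ matrix over $\mathbb Z[L/V]$ whose augmentation is the identity acts bijectively on $V^d$. Then $L$ is local.*

*Proof.* Given an acyclic system over $L$, lift its unique solution in $L/V$ to elements $g_i\in L$. Any solution in $L$ has the form $(v_ig_i)$ with $v_i\in V$. Moving the $v_j$ to the left gives
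$$w_i(v_1g_1,\dots,v_dg_d)=\Big(\sum_j a_{ij}v_j\Big)\,w_i(g_1,\dots,g_d).$$
Here $a_{ij}\in\mathbb Z[L/V]$, and its augmentation is the exponent sum of $y_j$ in $w_i$, which is zero. So the system becomes a linear system over $V$ with matrix $I-(a_{ij})$, and it has a unique solution. ∎

For a closed 3-manifold $M$, define the finitely generated abelian group
$$D_\kappa(M)=\operatorname{Im}\big(H_2(M)\to H_2(Q_\kappa(M))\big).$$

**Lemma 2.2.** *An isomorphism $Q_{\kappa+1}(M)\to Q_{\kappa+1}(M')$ induces an isomorphism $Q_\kappa(M)\to Q_\kappa(M')$ that carries $D_\kappa(M)$ onto $D_\kappa(M')$.*

*Proof.* Let $\pi=\pi_1M$. We have $Q_\kappa=Q_{\kappa+1}/\gamma_\kappa Q_{\kappa+1}$. Apply Stallings' five-term exact sequence to $\widehat\pi\to Q_\kappa$ and to $Q_{\kappa+1}\to Q_\kappa$. It shows that $H_2(\widehat\pi)$ and $H_2(Q_{\kappa+1})$ have the same image in $H_2(Q_\kappa)$, namely the kernel of the map to $\gamma_\kappa\widehat\pi/\gamma_{\kappa+1}\widehat\pi$. This image is $D_\kappa(M)$, because $H_2(M)\to H_2(\pi)\to H_2(\widehat\pi)$ is onto. ∎

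Finally, we recall a standard formula. The class of a central extension $1\to Z\to\widetilde L\to L\to1$ defines a homomorphism $\tau\colon H_2(L)\to Z$. Let $\bar S$ be obtained from a connected complex $S$ by attaching 2-cells along loops $\ell_j$, and possibly higher cells. Let $\rho\colon\pi_1S\to\widetilde L$ send each $\ell_j$ into $Z$, so that it induces $\bar\rho\colon\pi_1\bar S\to L$. Suppose $\xi\in H_2(\bar S)$ is obtained by capping off a 2-chain in $S$ with boundary $\sum n_j\ell_j$. Then, with the appropriate sign convention for $\tau$,
$$\tau(\bar\rho_*\xi)=\sum_j n_j\,\rho(\ell_j).\tag{2.2}$$
Indeed, the pulled-back extension class is the obstruction to lifting $\bar\rho$. It is represented by a cocycle that vanishes on $S$ and records $\rho(\ell_j)$ on the $j$th new 2-cell.

## 3. Commutators involving different primes

For a prime $p$, let $P_p(G)$ be the set of elements whose image in $G/\gamma_nG$ has $p$-power order for every finite $n$. The $p$-elements of a nilpotent group form a subgroup, so $P_p(G)$ is a normal subgroup of $G$.

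**Lemma 3.1.** *Let $m\ge1$ and let $p_0,\dots,p_m$ be distinct primes. For every group $G$,*
$$[P_{p_0}(G),\dots,P_{p_m}(G)]\subset\gamma_{\omega m}G.$$

*Proof.* Write $A_i=P_{p_i}(G)$. The case $m=1$ holds because elements of coprime finite orders commute in a nilpotent group.

Let $m\ge2$ and $\lambda=\omega(m-1)$. By induction, the left-normed commutator of any $m$ distinct $A_i$, in any order, lies in $\gamma_\lambda G$. Fix a finite $n\ge1$ and put $V=\gamma_\lambda G/\gamma_{\lambda+n}G$. The three subgroup lemma gives $[\gamma_\lambda G,\gamma_nG]\subset\gamma_{\lambda+n}G$. So $V$ is abelian, and $G$ acts on it through $G/\gamma_nG$.

Let $a\in A_i$. On $V$ we have $(a-1)^n=0$, and $a^q=1$ for some power $q$ of $p_i$. The second equation shows that $q(a-1)$ is a multiple of $(a-1)^2$ by a polynomial in $a$. Hence $q^n(a-1)=0$. Therefore the image of $[\gamma_\lambda G,A_i]$ in $V$ is a $p_i$-group.

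Put $C=[A_0,\dots,A_m]$. Since $C\subset[\gamma_\lambda G,A_m]$, the image of $C$ in $V$ is a $p_m$-group.

On the other hand, normal subgroups satisfy $[B,[B',B'']]\subset[B,B',B'']\,[B,B'',B']$. Applying this repeatedly gives
$$C=\big[A_m,[A_0,\dots,A_{m-1}]\big]\subset\prod_\sigma[A_m,A_{\sigma(0)},\dots,A_{\sigma(m-1)}]\subset\prod_{i<m}[\gamma_\lambda G,A_i],$$
where $\sigma$ runs over the permutations of $\{0,\dots,m-1\}$. So every element of the image of $C$ has finite order prime to $p_m$.

The image is therefore trivial. Thus $C\subset\gamma_{\lambda+n}G$ for all $n$, that is, $C\subset\gamma_{\omega m}G$. ∎

## 4. Solvable local groups

Fix $m\ge1$ and distinct primes $p_0,\dots,p_m$. Put $\Omega=\{0,\dots,m\}$ and $q_i=p_i+1$. For $S\subset\Omega$ let $q_S=\prod_{i\in S}q_i$. Let
$$\Sigma=\{f\in\mathbb Z[t^{\pm1}]: f(1)=1\}.$$
Let $R_S$ be the subring of the rational function field $\mathbb Q(s)$ generated by

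* $s$ and $s^{-1}$,
* the rings $\mathbb Z_{(p_i)}$ for $i\in S$,
* the elements $1/f(q_Ts)$ for $T\subset S$ and $f\in\Sigma$.

Clearly $R_S\subset R_{S'}$ when $S\subset S'$.

**Lemma 4.1.**

1. *No element of $R_S$ has a pole at $s=1/q_S$. Hence $\bigcap_n(q_Ss-1)^nR_S=0$.*
2. *$R_{\{i\}}$ is contained in the local ring $\mathcal O_i=\mathbb Z[s]_{(p_i,\,s-1)}$.*

*Proof.* (1) At $s=1/q_S$, the function $f(q_Ts)$ takes the value $f(1/q)$, where $q=q_{S\setminus T}$. If $q=1$, this value is $1$. Otherwise $q\ge3$, and the value maps to $1$ in the nonzero ring $\mathbb Z[1/q]/(q-1)=\mathbb Z/(q-1)$. In both cases it is nonzero.

(2) The elements $s$, $f(s)$ and $f(q_is)$ are all congruent to $1$ modulo the maximal ideal of $\mathcal O_i$. ∎

In the commutative algebra $\mathbb Q(s)[x_0,\dots,x_m]/(x_0^2,\dots,x_m^2)$, put $x_S=\prod_{i\in S}x_i$ and
$$W=\bigoplus_{S\subset\Omega}R_Sx_S .$$
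Define
$$H=\Big(\bigoplus_{i\in\Omega}\mathbb Z_{(p_i)}\Big)\rtimes\langle t\rangle,$$
where $t$ has infinite order and $t\beta t^{-1}=q_i\beta$ for $\beta\in\mathbb Z_{(p_i)}$.

Let $\beta\in\mathbb Z_{(p_i)}$ act on $W$ as multiplication by $1+\beta x_i$. Let $t$ act on the summand $R_Sx_S$ as multiplication by the unit $q_Ss$. The operators $1+\beta x_i$ commute and depend additively on $\beta$. Conjugation by $t$ takes $1+\beta x_i$ to $1+q_i\beta x_i$. So $W$ is an $H$-module.

Put $u=q_\Omega s-1$. For $k\ge0$, define
$$U_k=u^kR_\Omega x_\Omega,\qquad L_k=(W/U_k)\rtimes H.$$
On $R_\Omega x_\Omega$, each $\mathbb Z_{(p_i)}$ acts trivially and $t$ acts as $1+u$. So $U_k$ is a submodule, and there is a central extension
$$1\to U_k/U_{k+1}\to L_{k+1}\to L_k\to1.\tag{4.1}$$
By Lemma 4.1(1), there is a homomorphism
$$\operatorname{ev}\colon U_k/U_{k+1}\to\mathbb Q,\qquad u^k\varphi\, x_\Omega\mapsto\varphi(1/q_\Omega).\tag{4.2}$$

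**Proposition 4.2.** *The group $L_k$ is local, has derived length at most $3$, and satisfies $\gamma_{\omega m+k}L_k=1$.*

*Proof.* The bound on the derived length is clear.

*Locality.* Filter $W$ by adding one summand at a time, in decreasing order of $|S|$. This gives a finite series of normal subgroups of $L_k$ whose factors are $\mathbb Z$, the $\mathbb Z_{(p_i)}$, the $R_S$ with $S\ne\Omega$, and $R_\Omega/u^kR_\Omega$. The group acts on each factor through $\langle t\rangle$, with $t$ acting as multiplication by $1$, $q_i$, $q_Ss$ and $q_\Omega s$ respectively. In each case every $f\in\Sigma$ acts invertibly. A matrix over $\mathbb Z[t^{\pm1}]$ whose augmentation is the identity has determinant in $\Sigma$. So repeated use of Lemma 2.1 shows that $L_k$ is local.

*The term $\gamma_\omega$.* Let $W^j$ be the image of $\bigoplus_{|S|\ge j}R_Sx_S$ in $W/U_k$. For each $i$, the group $L_k$ acts affinely on the quotient module $R_\emptyset\oplus R_{\{i\}}x_i$. By Lemma 4.1(2), this gives a homomorphism $L_k\to GL_3(\mathcal O_i)$. Its image consists of triangular matrices whose diagonal entries are $1$ modulo the maximal ideal $\mathfrak m_i$.

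Modulo each power of $\mathfrak m_i$, this image is a finite $p_i$-group. Since $\bigcap_n\mathfrak m_i^n=0$, the image is residually nilpotent. The common kernel of these $m+1$ homomorphisms is $W^2$. Hence $\gamma_\omega L_k\subset W^2$.

*Later terms.* Suppose that $\gamma_{\omega j}L_k\subset W^{j+1}$ for some $1\le j\le m$. The group acts on $W^{j+1}/W^{j+2}$ through $\langle t\rangle$, so
$$\gamma_{\omega j+n}L_k\subset(t-1)^nW^{j+1}+W^{j+2}\qquad(n\ge0).$$
If $j<m$, then $W^{j+1}/W^{j+2}=\bigoplus_{|S|=j+1}R_Sx_S$, and Lemma 4.1(1) gives $\gamma_{\omega(j+1)}L_k\subset W^{j+2}$. By induction we reach $j=m$. There we obtain $\gamma_{\omega m+k}L_k\subset u^kW^{m+1}=0$. ∎

## 5. Two boundary curves

Call a pair $(G,g)$ with $g\in G$ *peripheral* if $G$ is the fundamental group of a 3-manifold $N$ and the conjugacy class of $g$ is represented by an oriented simple closed curve in $\partial N$. For example, $(\mathbb Z,1)$ is realized by a longitude of a solid torus.

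We will glue 3-manifolds along boundary annuli, matching their oriented cores. This can always be done compatibly with the orientations of the pieces, by reflecting the interval factor of an annulus if necessary.

**Lemma 5.1.**

1. *If $(G,g)$ and $(G',g')$ are peripheral, then so is $(G*G',[g,g'])$.*
2. *For a prime $p$, the pair $(B_p,b)$ is peripheral, where*
$$B_p=\Big\langle b,g_0,\dots,g_p\ \Big|\ b=\prod_{j=0}^pg_j^{-1}bg_j\Big\rangle .$$

*Proof.* (1) Let $T$ be a torus with one boundary component, and let $\alpha,\beta$ be simple closed curves in $T$ meeting once. The curves $\alpha\times0$, $\beta\times1$ and $\partial T\times\frac12$ are disjoint in $\partial(T\times[0,1])$. Attach the two given manifolds along annular neighbourhoods of the first two curves, identifying $\alpha$ with $g$ and $\beta$ with $g'$. Since $\pi_1T$ is free on $\alpha$ and $\beta$, the resulting group is $G*G'$. The third curve represents $[g,g']$.

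(2) Let $P$ be a planar surface with $p+2$ boundary circles. Orient them so that they represent free generators $d_0,\dots,d_p$ and the product $d_0\cdots d_p$. Attach $P\times[0,1]$ along $\partial P\times[0,1]$ to disjoint longitudinal annuli of a solid torus with core $b$, matching each oriented circle with $b$. By van Kampen's theorem the group is $B_p$. A further parallel longitude remains in the boundary. ∎

The first curve lies deep in the lower central series.

**Proposition 5.2.** *For $m\ge1$ and $k\ge0$, there are a peripheral pair $(G,r)$ and a homomorphism $\rho\colon G\to W\rtimes H$ such that*
$$r\in\gamma_{\omega m+k}G,\qquad\rho(r)=\pm u^kx_\Omega .$$

*Proof.* Let
$$G=\langle z\rangle*B_{p_0}*\dots*B_{p_m}*\langle t_1\rangle*\dots*\langle t_k\rangle,\qquad r=[z,b_0,\dots,b_m,t_1,\dots,t_k],$$
where $b_i$ is the generator $b$ of $B_{p_i}$. This pair is peripheral by Lemma 5.1.

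Let $A$ be the normal closure of $b_i$ in $G$. The relation of $B_{p_i}$ shows that $A/[A,G]$ is killed by $p_i$. In the series $A\supset[A,G]\supset[A,G,G]\supset\cdots$, each further factor is a quotient of the preceding factor tensored with $H_1(G)$. So all factors are killed by $p_i$, and $b_i\in P_{p_i}(G)$. By normality, $[z,b_0]\in P_{p_0}(G)$. Lemma 3.1 gives $[z,b_0,\dots,b_m]\in\gamma_{\omega m}G$, and hence $r\in\gamma_{\omega m+k}G$.

Define $\rho$ by sending $z$ to $x_\emptyset\in W$, each $b_i$ to $1\in\mathbb Z_{(p_i)}\subset H$, and all the other generators to $t$. The relation of $B_{p_i}$ becomes $1=(p_i+1)/q_i$, which holds. For $w\in W$ and $h\in H$ we have $[w,h]=(1-h)w$. Thus $\rho(r)=(-1)^{m+1+k}u^kx_\Omega$. ∎

The second curve has a sign that no homomorphism can reverse. Let $F$ be the free group on $x,y$.

**Proposition 5.3.** *There are a peripheral pair $(\Phi,c)$, with $\Phi$ free, and an element $c_0\in\gamma_{16}F/\gamma_{17}F$ of infinite order, with the following properties.*

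1. *The element $c$ lies in the third derived subgroup of $\Phi$.*
2. *Every homomorphism $\Phi\to F/\gamma_{17}F$ sends $c$ to $c_0^{\,d}$ for some integer $d\ge0$.*
3. *Some homomorphism $\rho'\colon\Phi\to F/\gamma_{17}F$ sends $c$ to $c_0$.*

*Proof.* For a formal bracket $v$ in $x,y$, put $\Psi(v)=[[v,x],[v,y]]$. Let
$$w=\big[[x,y],\Psi(\Psi([x,y]))\big].$$
The brackets $[x,y]$, $\Psi([x,y])$, $\Psi^2([x,y])$ and $w$ have degrees $2$, $6$, $14$ and $16$.

First evaluate $w$ in the free Lie algebra over $\mathbb Q$ on $x,y$. Subalgebras of a free Lie algebra are free (the Shirshov–Witt theorem), so commuting elements are linearly dependent. If $v\ne0$ is homogeneous of degree at least $2$, it follows that $[v,x]$ and $[v,y]$ are linearly independent, and hence that $\Psi(v)\ne0$. Thus $w$ is a bracket of nonzero elements of degrees $2$ and $14$, and $w\ne0$. By the Magnus–Witt identification of $\bigoplus\gamma_nF/\gamma_{n+1}F$ with the free Lie ring, $w$ defines an element $c_0\in\gamma_{16}F/\gamma_{17}F$ of infinite order.

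Consider a linear substitution of $x,y$ with determinant $\delta$. If it multiplies $v$ by $\delta^j$, then it multiplies $\Psi(v)$ by $\delta^{2j+1}$. It multiplies $[x,y]$ by $\delta$, so it multiplies $w$ by $\delta\cdot\delta^7=\delta^8$.

Now replace the sixteen letters of $w$ by distinct letters $v_1,\dots,v_{16}$, and let $c$ be the resulting iterated group commutator. Realize $c$ by applying Lemma 5.1(1) repeatedly, starting from sixteen solid tori. Each solid torus retains a longitudinal boundary annulus disjoint from the curve $c$.

Take two more solid tori, with cores $x$ and $y$. Glue the sixteen annuli to disjoint longitudinal annuli on these, according to the letter that $v_i$ replaced. The resulting group $\Phi$ is free on $x$, $y$ and fourteen stable letters. Each $v_i$ is a conjugate of its original letter, and $c$ is still a boundary curve.

Each application of $\Psi$ moves one step down the derived series, which proves (1). A commutator of weight $16$ in $F/\gamma_{17}F$ depends only on the homology classes of its entries. So a homomorphism $\Phi\to F/\gamma_{17}F$ sends $c$ to $c_0^{\delta^8}$, where $\delta$ is the determinant of the images of $x,y$ in $H_1(F)$. This proves (2). For (3), fix $x$ and $y$ and kill the stable letters. ∎

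## 6. Proof of Theorem A

Write $\kappa=\omega m+k$ with $m\ge1$ and $k\ge0$. Take $(G,r)$ and $(\Phi,c)$ from Propositions 5.2 and 5.3.

### Step 1. An invariant of $Q_{\kappa+1}$

Let $\Xi$ be the presentation complex of $\langle\Phi\mid c\rangle$. Capping off a 2-chain bounded by $c$ in the 1-skeleton gives a generator $[c]\in H_2(\Xi)$. For a group $Q$, let $\mathcal C(Q)\subset H_2(Q)$ be the set of finite sums of classes $f_*[c]$, where $f$ ranges over all homomorphisms $\pi_1\Xi\to Q$. This submonoid is preserved by isomorphisms. For a closed 3-manifold $M$, define
$$\nu(M)=\text{the rank of the subgroup generated by }\ \mathcal C(Q_\kappa(M))\cap D_\kappa(M).$$
This number is finite. By Lemma 2.2, it depends only on the isomorphism type of $Q_{\kappa+1}(M)$.

### Step 2. Two gluings

Let $N$ be a 3-manifold with disjoint oriented simple closed curves in $\partial N$. Glue two copies of $N$ along the complement in $\partial N$ of open annular neighbourhoods of the curves. This *partial double* has one boundary torus for each curve, and it folds onto $N$.

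Identify each boundary torus with $S^1\times S^1$ as follows. The circles $\{*\}\times S^1$, called *longitudes*, are oriented parallels of the curve. The circles $S^1\times\{*\}$, called *meridians*, are doubled transverse arcs of the annulus. The folding map kills the meridians in $\pi_1N$.

Let $E$ be the partial double formed from the manifold for $G$ and two parallel copies of $r$. Call its boundary tori $T_1,T_2$ and their longitudes $\ell_1,\ell_2$. Then $\ell_1,\ell_2\in\gamma_\kappa\pi_1E$. Let $X_1,X_2$ be two copies of the partial double formed from the manifold for $\Phi$ and the single curve $c$.

For $\varepsilon=\pm1$, form the closed manifold
$$Y_\varepsilon=X_1\cup_{T_1}E\cup_{T_2}X_2.$$
The gluing map is the identity on $T_1$, and it is $(\zeta,\zeta')\mapsto(\zeta,(\zeta')^\varepsilon)$ on $T_2$. The pieces are arranged in a tree, so $Y_\varepsilon$ is orientable.

Collapse every longitude in $T_1\cup T_2$ to a point. The quotient space
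$$K=\bar X_1\cup_{C_1}\bar E\cup_{C_2}\bar X_2$$
**does not depend on $\varepsilon$**. Here the bars denote Dehn fillings along the longitudes, and the circle $C_i$ is the image of $T_i$. The map $\pi_1Y_\varepsilon\to\pi_1K$ is onto, with kernel normally generated by $\ell_1$ and $\ell_2$.

### Step 3. Second homology

The longitude of $X_i$ is null-homologous in $X_i$, so $C_i$ has infinite order in $H_1(\bar X_i)$. The Mayer–Vietoris sequence gives
$$H_2(K)=H_2(\bar X_1)\oplus H_2(\bar E)\oplus H_2(\bar X_2).$$
A class in $H_2(\bar X_i)$ is a capped-off chain in $X_i$ whose boundary is $a_i$ times the longitude. A class in $H_2(\bar E)$ is a capped-off chain in $E$ with boundary $e_1\ell_1+e_2\ell_2$. This defines homomorphisms $a_1,a_2,e_1,e_2\colon H_2(K)\to\mathbb Z$.

The group $H_2(K)$ injects into $H_2(K,C_1\cup C_2)\cong H_2(Y_\varepsilon,T_1\cup T_2)$. A class therefore comes from $H_2(Y_\varepsilon)$ exactly when its boundary in $H_1(T_1\cup T_2)$ is zero. That is,
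$$\operatorname{Im}\big(H_2(Y_\varepsilon)\to H_2(K)\big)=\{\,a_1+e_1=0,\ \ \varepsilon a_2+e_2=0\,\}.\tag{6.1}$$

We need three particular classes. The inclusion of one half of $X_i$ gives a map $\Xi\to\bar X_i$. Let $\sigma_i$ be the image of $[c]$, so that $a_i(\sigma_i)=1$. The annulus between the two parallel copies of $r$ becomes a sphere in $\bar E$. Orient its class $\sigma_0$ so that $(e_1,e_2)(\sigma_0)=(-1,1)$. By (6.1),
$$\sigma_0+\sigma_1+\sigma_2\ \text{ comes from }H_2(Y_{-1}).\tag{6.2}$$

### Step 4. The manifolds $M_j$

For $0\le j\le n$, let $M_j$ be the connected sum of $n$ manifolds, of which the first $j$ are $Y_{-1}$ and the others are $Y_{+1}$. Let $K_n$ be the wedge of $n$ copies of $K$. A superscript $l$ will refer to the $l$th copy. Put $Q=Q_\kappa(\pi_1K_n)$, and let $\iota\colon H_2(K_n)\to H_2(Q)$ be the natural map.

The collapse $M_j\to K_n$ is onto on fundamental groups, and its kernel lies in $\gamma_\kappa\pi_1M_j$. By (2.1), it induces an isomorphism
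$$Q_\kappa(M_j)\cong Q.$$
Let $D_j\subset H_2(Q)$ correspond to $D_\kappa(M_j)$. It consists of the classes $\iota(\xi)$ such that $\xi$ satisfies (6.1) with $\varepsilon=-1$ in the copies $l\le j$, and with $\varepsilon=+1$ in the copies $l>j$.

### Step 5. Functionals on $H_2(Q)$

We claim that for each $l$ there are homomorphisms $\alpha_1^l,\alpha_2^l,\beta^l\colon H_2(Q)\to\mathbb Q$ such that
$$\alpha_i^l\circ\iota=a_i^l,\qquad \alpha_i^l\ge0\ \text{ on }\mathcal C(Q),\tag{6.3}$$
$$\beta^l\circ\iota=e_1^l+e_2^l,\qquad\beta^l=0\ \text{ on }\mathcal C(Q).\tag{6.4}$$

To construct $\alpha_i^l$, compose the folding map of $X_i^l$ with $\rho'$. The result kills the meridian and sends the longitude to $c_0$. It induces a homomorphism $\pi_1\bar X_i^l\to F/\gamma_{16}F$ that kills $C_i^l$. Extend this to $\pi_1K_n$, trivially on all other pieces. By (2.1), the extension factors through $Q$.

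The central extension $F/\gamma_{17}F\to F/\gamma_{16}F$ now gives a homomorphism $H_2(Q)\to\gamma_{16}F/\gamma_{17}F$. Define $\alpha_i^l$ by composing it with a homomorphism to $\mathbb Q$ that sends $c_0$ to $1$. Formula (2.2) gives $\alpha_i^l\circ\iota=a_i^l$.

Given $f\colon\pi_1\Xi\to Q$, the composite $\Phi\to Q\to F/\gamma_{16}F$ lifts to $F/\gamma_{17}F$, because $\Phi$ is free. By (2.2) and Proposition 5.3(2), $\alpha_i^l(f_*[c])\ge0$. This proves (6.3).

To construct $\beta^l$, compose the folding map of $E^l$ with $\rho$ and project to $L_{k+1}$. The result kills both meridians and sends both longitudes to the same central element $\pm u^kx_\Omega$. As before, we obtain a homomorphism $\pi_1K_n\to L_k$ that is trivial on all other pieces. It factors through $Q$, by Proposition 4.2 and (2.1).

Define $\beta^l$ using the extension (4.1) and the homomorphism $\pm\operatorname{ev}$ of (4.2), with the sign chosen so that $\rho(r)\mapsto1$. Formula (2.2) gives $\beta^l\circ\iota=e_1^l+e_2^l$.

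Given $f\colon\pi_1\Xi\to Q$, lift $\Phi\to L_k$ to $L_{k+1}$. The lift kills $c$, since $c$ lies in the third derived subgroup and $L_{k+1}$ has derived length at most $3$. So $\beta^l(f_*[c])=0$. This proves (6.4).

### Step 6. The invariant increases

Fix $j<n$ and put $l=j+1$. Let $\eta\in\mathcal C(Q)\cap D_j$, and write $\eta=\iota(\xi)$ with $\xi$ coming from $H_2(M_j)$. The $l$th summand of $M_j$ is $Y_{+1}$. So (6.1) and (6.4) give
$$a_1^l(\xi)+a_2^l(\xi)=-e_1^l(\xi)-e_2^l(\xi)=-\beta^l(\eta)=0.$$
Both terms on the left are nonnegative by (6.3). Hence $a_1^l$, $a_2^l$, $e_1^l$ and $e_2^l$ all vanish on $\xi$. Thus $\xi$ also satisfies (6.1) with $\varepsilon=-1$ in the $l$th copy. We have shown that
$$\mathcal C(Q)\cap D_j\ \subset\ \mathcal C(Q)\cap D_{j+1}\cap\ker\alpha_1^l .$$

Now let $\eta'=\iota(\sigma_0^l+\sigma_1^l+\sigma_2^l)$. It lies in $D_{j+1}$ by (6.2). The class $\sigma_0^l$ is spherical, so $\iota(\sigma_0^l)=0$. Hence $\eta'=\iota(\sigma_1^l)+\iota(\sigma_2^l)$ lies in $\mathcal C(Q)$. Moreover $\alpha_1^l(\eta')=1$, so no nonzero multiple of $\eta'$ lies in the subgroup generated by $\mathcal C(Q)\cap D_j$. Therefore
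$$\nu(M_0)<\nu(M_1)<\dots<\nu(M_n).$$
By Step 1, the groups $Q_{\kappa+1}(M_j)$ are pairwise non-isomorphic. ∎

## 7. Proof of Theorem B

Write $\kappa=\omega m+k$ with $m,k\ge1$. Apply Proposition 5.2 with $k-1$ in place of $k$. We get $G=\pi_1N$ and $r\in\gamma_{\kappa-1}G$ with $\rho(r)=\pm u^{k-1}x_\Omega$.

Let $Y$ be the connected sum of the double of $N$ and the 3-torus, and let $\Gamma=\pi_1Y$. Let $h_1,h_2,h_3$ be a basis of the 3-torus group. Folding the double, applying $\rho$, and sending $(h_1,h_2,h_3)$ to $(t,1,1)$ defines a homomorphism $\Gamma\to L_{k+1}$. By Proposition 4.2 it factors through $Q_{\kappa+1}(Y)$. It sends $[r^d,h_1]$ to $\mp d\,u^kx_\Omega$. By (4.2),
$$[r^d,h_1]\ne1\ \text{ in }Q_{\kappa+1}(Y)\quad\text{for all }d\ne0.\tag{7.1}$$

Choose $\chi\colon Q_\kappa(Y)\to\mathbb Z$ with $\chi(h_1)=0$ and $\chi(h_2)=1$. The image of $r$ is central in $Q_\kappa(Y)$, and $\chi(r)=0$. So the maps
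$$\varphi_d(g)=g\,r^{d\chi(g)}\qquad(d\in\mathbb Z)$$
are automorphisms of $Q_\kappa(Y)$, and $\varphi_d\varphi_{d'}=\varphi_{d+d'}$.

Suppose $\varphi_d$ lifts to an automorphism of $Q_{\kappa+1}(Y)$. The lift sends the commuting elements $h_1,h_2$ to $h_1,h_2r^d$, up to central factors. Hence $h_1$ commutes with $r^d$, and $d=0$ by (7.1). The classes $\theta_\kappa(Y,\varphi_d)$ are therefore pairwise inequivalent under $\sim$. ∎

## 8. Proof of Theorem C

We use the following theorem of Spector [Sp]. Let $\Theta$ be a monotone operator on subsets of $\mathbb N$ such that the relation $n\in\Theta(A)$ is arithmetical, or more generally $\Pi^1_1$. Put $\Theta^0=\emptyset$ and $\Theta^{\alpha+1}=\Theta(\Theta^\alpha)$, and take unions at limit ordinals. Then the sequence $\Theta^\alpha$ is constant for $\alpha\ge\omega_1^{CK}$.

Let $G$ be finitely presented. We first describe $\widehat G$ effectively. Add to the language of groups a constant for each generator of $G$. For each acyclic system $S$ in unknowns $y_1,\dots,y_d$, whose coefficients are a finite list $\mathbf z$ of further variables, add function symbols $f_{S,1}(\mathbf z),\dots,f_{S,d}(\mathbf z)$. Take the following axioms:

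* the group axioms and the relations of $G$;
* the identities stating that $(f_{S,i}(\mathbf z))_i$ solves $S$;
* the implications "if $(y_i)_i$ solves $S$, then $y_i=f_{S,i}(\mathbf z)$".

This is a recursive set of identities and quasi-identities. Its models are exactly the local groups equipped with a homomorphism from $G$. By uniqueness of solutions, group homomorphisms between models preserve the operations $f_{S,i}$. So the initial model is $\widehat G$. It is the set of closed terms modulo provable equality, and provable equality is recursively enumerable.

Number the closed terms effectively. For a set $A$ of closed terms, let $\Theta(A)$ be the set of closed terms that are *not* provably equal to any finite, possibly empty, product of commutators $[v,v']^{\pm1}$ with $v\notin A$. This operator is monotone and arithmetical. By transfinite induction, $\Theta^\alpha$ is the set of terms that represent elements outside $\gamma_{1+\alpha}\widehat G$.

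Spector's theorem now gives $\gamma_\kappa\widehat G=\gamma_{\omega_1^{CK}}\widehat G$ for all $\kappa\ge\omega_1^{CK}$. For these $\kappa$, an isomorphism $Q_\kappa(M)\to Q_\kappa(M')$ is itself an isomorphism $Q_{\kappa+1}(M)\to Q_{\kappa+1}(M')$. Hence $\sim$ and $\approx$ each have a single class. ∎

## References

Theorem and question numbers in [CO24] follow the arXiv version.

[CO13] J. C. Cha and K. E. Orr, *Hidden torsion, 3-manifolds, and homology cobordism*, J. Topol. 6 (2013); arXiv:1101.4092.

[CO24] J. C. Cha and K. E. Orr, *Transfinite Milnor invariants for 3-manifolds*, J. Eur. Math. Soc. 26 (2024), 2971–3046; arXiv:2002.03208.

[CoO] T. D. Cochran and K. E. Orr, *Stability of lower central series of compact 3-manifold groups*, Topology 37 (1998), 497–526.

[IM] S. O. Ivanov and R. Mikhailov, *Right exact group completion as a transfinite invariant of homology equivalence*, arXiv:1909.10181.

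[Mi] R. Mikhailov, *A one-relator group with long lower central series*, arXiv:1406.2550.

[My] R. Myers, *Homology cobordisms, link concordances, and hyperbolic 3-manifolds*, Trans. Amer. Math. Soc. 278 (1983), 271–288.

[Sp] C. Spector, *Inductively defined sets of natural numbers*, in: Infinitistic Methods (Warsaw, 1959), Pergamon, 1961, 97–102.
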